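# The classification of good generating pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciliberto, Pardini and Tovena introduced good generating pairs $(h\colon V\to W,L)$ as a source of infinite series of surfaces whose canonical map is $2$-to-$1$ onto a canonical surface. They bounded the genus of such a pair by $12$ and classified the pairs with $L$ ample and $h^0(L)\ge3$. We classify all good generating pairs. The genus is always $3$ or $4$, and up to blow-ups there are exactly four families. Three come from the known constructions. The fourth is new: it has $L^2=1$, $p_g(V)=7$, $q(V)=3$, $K_V^2=34$, and yields canonical double covers with $p_g=11n-4$ and $K^2=80n-48$.

## 1. Introduction

By a theorem of Beauville [Be2], if the canonical image of a surface of general type $X$ is a surface with $p_g>0$, then it is a canonical surface. When the canonical map of $X$ is moreover not birational, one speaks of a *good canonical cover*. The first infinite series of such covers, also due to Beauville, starts from a Kummer quartic.

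Ciliberto, Pardini and Tovena [CPT] isolated what makes that construction work in the notion of a *good generating pair* $(h\colon V\to W,L)$, recalled in §2, and found two further pairs. They proved that the general curve of $|L|$ has genus $g\le12$, that $L^2\le4$, and that $K_W^2\le529$. They also classified the pairs with $L$ ample and $h^0(L)\ge3$, leaving the pencil case $h^0(L)=2$ open. Other series of canonical covers were later obtained from quotients [CPT2] and from abelian covers [Bi]. The good pairs listed in the survey [MP] are still the three of [CPT].

We prove (theorem 6.1), with no assumption on $h^0(L)$ or on ampleness, that every good generating pair is obtained by simple blow-ups from one of the following minimal pairs, all of which exist.

| Example | $V$ | $g$ | $L^2$ | $h^0(L)$ | $p_g(V)$ | $K_V^2$ |
|---|---|---|---|---|---|---|
| 4.2 | Jacobian of a curve of genus 2 | 3 | 4 | 4 | 1 | 0 |
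| 4.3 | double cover of such a Jacobian | 3 | 2 | 2 | 2 | 4 |
| 4.4 | symmetric square of a plane quartic | 4 | 3 | 3 | 3 | 6 |
| 4.5 | new, from a bielliptic curve of genus 3 | 4 | 1 | 2 | 7 | 34 |

In particular the sharp bounds are $g\le4$, $q(V)\le3$ and $K_W^2\le17$. Pairs that are not good are not considered here.

We start from the theorem of [CPT] that $\operatorname{Alb}(V)$ is the Prym variety attached to a general curve of $|L|$. There it is combined with results on the positive-dimensional fibres of the Prym map. We use instead the fact that a pencil in $|L|$ has a *base point*. In §5 we show that this forces a stable fibre with two components exchanged by the involution of $V$. An analysis in the spirit of [Be1, §5] then shows that $\operatorname{Alb}(V)$ is a Jacobian, and the theorems of Shokurov and Recillas lead to $g\le4$.

In §6 we determine the pencil from its tangent directions at the base point. For this we use the classical description of Abel–Prym curves in dimensions $2$ and $3$ (cf. [Re], [Ve], [Do, §6]). The necessary facts on these curves are in §3, and the examples are in §4.

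**Notation and conventions.** We work over $\mathbb C$. Theta divisors $\Theta$ are taken symmetric, with equation $\theta$, and $\Theta_a=\Theta+a$. The degree of a curve in a principally polarized abelian variety $(A,\Theta)$ is its intersection number with $\Theta$. For a curve $D$, $W_2$ is the image of $D^{(2)}$ in $\operatorname{Pic}^2(D)$. The superscript $-$ denotes the anti-invariant part under an involution.

## 2. Generating pairs and Prym varieties

**Definition 2.1** ([CPT, 2.4, 2.8]). A *generating pair* consists of a finite morphism $h\colon V\to W$ of degree $\ge2$, from a smooth surface to a surface with canonical singularities, and a line bundle $L$ on $W$, subject to:

1. $K_V=h^*K_W$;
2. $h^0(L)\ge2$ and $L^2>0$;
3. a general $C\in|L|$ is smooth of genus $g\ge2$, and $C'=h^*C$ is not hyperelliptic;
4. $p_g(V)=p_g(W)$ and $h^0(K_V+h^*L)=h^0(K_W+L)>0$.

The pair is *good* if $C$ is not hyperelliptic, and *minimal* if $V$ and $W$ are minimal. A *simple blow-up* of it is a generating pair obtained by blowing up a smooth point of $W$ and its preimage, and replacing $L$ by its pull-back minus $0$ or $1$ times the exceptional curve.

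**Theorem 2.2** ([CPT, 5.4, 6.1–6.3]). *A good generating pair has degree $2$ and is obtained from a minimal one by simple blow-ups. Let $\iota$ be the involution of $V$. The Albanese map $\alpha\colon V\to A$ can be normalized so that $\alpha\iota=-\alpha$, and its image is a surface. For general $C$ there is an isomorphism $A\cong\operatorname{Prym}(C',C)$ under which $\alpha|_{C'}$ is a translate of the Abel–Prym map.*

Thus $A$ has dimension $g-1$ and carries a principal polarization $\Theta$, independent of $C$ by continuity. The map $\alpha$ embeds $C'$ as a curve of twice the minimal class [BL, Ch. 12], and we also write $C'$ for the image. It misses $A[2]$, because $\iota$ acts freely on it.

**Theorem 2.3** (Mumford [Mu, §§6–7], Shokurov [Sh, Main Theorem]). *Let $h\colon C'\to C$ be a connected étale double cover of a smooth non-hyperelliptic curve of genus $g$, with involution $\iota$ and Prym variety $(A,\Theta)$.*

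*(i) $(A,\Theta)$ is indecomposable, and $\dim\operatorname{Sing}\Theta\le g-5$ if $g\ge5$.*

*(ii) For line bundles on $C'$ of norm $K_C$, twisting by $p-\iota p$ changes the parity of $h^0$. Identify $A$ with the set of those with even $h^0$, and $\Theta$ with the locus $h^0>0$. A point of $A$ of the form $h^*N(\Delta)$, with $h^0(N)\ge2$ and $\Delta\ge0$, is singular on $\Theta$.*

*(iii) If $(A,\Theta)$ is a Jacobian, then $C$ is trigonal, or $C$ is a plane quintic and $h^0(h^*\mathcal O_C(1))$ is odd.*

For a base point free pencil $\mathfrak d$ of degree $4$ on a smooth curve $D$, consider the scheme
$$R(\mathfrak d)=\{(\Delta_1,\Delta_2)\in D^{(2)}\times D^{(2)}:\Delta_1+\Delta_2\in\mathfrak d\}.$$
Its quotient by the exchange of the factors has a map of degree $3$ to $\mathfrak d$. If $\mathfrak d$ is composed with a $g^1_2$, then $R(\mathfrak d)$ is reducible.

Recillas' theorem ([Re], [BL, §12.7]) says that every connected étale double cover of a trigonal curve arises in this way. It also says that $(\Delta_1,\Delta_2)\mapsto\Delta_1\in\operatorname{Pic}^2(D)$ is a translate of the Abel–Prym map, for a polarized isomorphism of the Prym variety with $JD$. Together with Torelli's theorem this gives:

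**Proposition 2.4.** *In theorem 2.2, suppose that $C$ is trigonal, and fix an isomorphism $(A,\Theta)\cong JD$. There are $\lambda\in\operatorname{Pic}^2(D)$ and a base point free pencil $\mathfrak d\subset|2\lambda|$ such that $R(\mathfrak d)$ maps isomorphically onto $C'+\lambda$.*

**Remark 2.5.** Consider an isomorphism $R(\mathfrak d_1)\to R(\mathfrak d_2)$ of such curves that respects the involutions and the $g^1_3$'s. Up to the involution, it is induced by an automorphism of $D$ carrying $\mathfrak d_1$ to $\mathfrak d_2$. Indeed, the eight liftings of a general divisor of the $g^1_3$ are four triples $\{p+q_1,p+q_2,p+q_3\}$ and their images under the involution. They sweep out two copies of $D$, and $p+q$ is the common point of the triples of $p$ and of $q$.

Finally, let $X$ be a curve in a principally polarized $(A,\Theta)$, with normalization $\nu\colon X^\nu\to A$. It defines an endomorphism $e(X)=\nu_*\nu^*$ of $A$, and we extend $e$ additively to effective $1$-cycles. We use these standard properties [BL, §§5.4, 11.6, 11.8]:

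- $e(X)$ depends only on the homology class of $X$, and with the appropriate sign convention it is $1$ exactly for the minimal class.
- It acts on $T_0A$ as a semipositive hermitian operator of trace $\Theta\cdot X$.
- For $X$ irreducible, its image is the abelian subvariety generated by $X-X$.
- If $X$ is irreducible and $e(X)=1$, then $(A,\Theta)$ is a Jacobian (Matsusaka's criterion).

## 3. Auxiliary results on curves in Jacobians

**Lemma 3.1.** *Let $(A,\Theta)$ be the Jacobian of a curve of genus $2$, and let $B\in|2\Theta|$. Then $B$ is symmetric and has multiplicity $2$ at each point of $B\cap A[2]$. If $B$ is singular at $x\notin A[2]$, then either $x$ is a node or $B$ is twice a symmetric theta divisor.*

**Proof.** The system $|2\Theta|$ embeds $A/\pm1$ as a quartic with $16$ nodes. This gives the first assertions, and shows that only one member is singular at $x$. That member is $\Theta_a+\Theta_{-a}$, where $a\in\Theta_x\cap\Theta_{-x}$. If $2a\ne0$, its two components contain $\pm x$ and have intersection number $2$, so they meet transversally. ◇

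In the rest of this section $D$ has genus $3$, $A=JD$, and $\Theta=W_2-\kappa$ for a theta characteristic $\kappa$. The surface $\Theta$ is smooth unless $D$ is hyperelliptic, in which case it has one node, lying in $A[2]$. For $2a\ne0$ and for $0\ne\xi\in T_0A$ define the schemes
$$R_a=\Theta_a\cap\Theta_{-a},\qquad R^\xi=\{\theta=\partial_\xi\theta=0\}.$$
They are connected symmetric local complete intersection curves of degree $6$ and arithmetic genus $7$. To $R_a$ we attach $M=K_D+2a$ and the pencil $\mathfrak d=|M|$. To $R^\xi$ we attach $M=K_D$ and the pencil $\mathfrak d$ of $1$-forms killing $\xi$.

**Lemma 3.2.** *Let $R$ be one of these curves.*

*(i) If $\mathfrak d$ is base point free, then $R$ is smooth outside $A[2]$ and has at most planar double points. If moreover $R=R_a$, then $R\cong R(\mathfrak d)$.*

*(ii) Suppose that $\mathfrak d$ has a base point $p$, and exclude the case where $D$ is hyperelliptic and $M=2p+g^1_2$. Then $R$ is the union of two smooth curves, meeting in two nodes or in a tacnode that lies in $A[2]$.*

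*(iii) $R_a\subset\Theta_b$ as schemes only if $b=\pm a$.*

**Proof.** Translate $R_a$ by $a+\kappa$ and $R^\xi$ by $\kappa$. Then $-1$ becomes $\Delta\mapsto M-\Delta$, and $R_a$ becomes $W_2\cap(M-W_2)$. On the smooth locus of $W_2$, the curve $R^\xi$ becomes the preimage of $\mathfrak d$ under the Gauss map.

(i) The scheme-theoretic fibre of $D^{(4)}\to\operatorname{Pic}^4(D)$ over $M$ is $|M|$. Hence $R$ coincides with $R(\mathfrak d)$ wherever neither $\Delta$ nor $M-\Delta$ is a $g^1_2$. For $M\ne K_D$ this holds everywhere, since otherwise $|M|$ would have base points. For $M=K_D$ it fails only at the node of $\Theta$. There $\partial_\xi\theta=0$ is a smooth surface on which $\theta$ has order $2$.

It remains to examine $R(\mathfrak d)$. Locally it is a fibre product, over a line with coordinate $\tau$, of schemes of factorizations $z^e-\tau=P_1P_2$ into monic polynomials of prescribed degrees. Such a scheme is étale over the line if one degree is $0$, and is the $z$-line if one degree is $1$. So $R(\mathfrak d)$ is smooth unless $\Delta_1=\Delta_2$.

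If $\Delta_1=\Delta_2$ is reduced, we get the node $z_1^2=z_2^2$. Otherwise we must solve $(z^2+bz+c)(z^2-bz+c')=z^4-\tau$. This gives $c+c'=b^2$ and $b(c-c')=0$, again a node.

(ii) The curve $R$ contains $p+D$ and $M-p-D$, which coincide only in the excluded case. Both have degree $3$, so $R$ is their reduced union. Since $p_a(R)=7$, their intersection has length $2$. If it is supported at one point, that point is fixed by the involution.

(iii) Twist the Koszul resolution of the ideal of $R_a$ by $\Theta_b$. As $H^1(\Theta_b-2\Theta)=0$, one of the bundles $\mathcal O(\Theta_b-\Theta_{\pm a})$ has a nonzero section. ◇

Now let $\phi\colon D\to E$ be a double cover of an elliptic curve, with involution $\sigma$ and ramification points $r_1,\dots,r_4$. The kernel $P$ of the norm map is an abelian surface on which $\sigma=-1$ and $\Theta$ has type $(1,2)$. For $N\in\operatorname{Pic}^2(E)$, let $\mu_N\colon D\to\mathbb P^1$ be the map given by $\phi^*|N|$, and put
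$$G_N=W_2\cap\operatorname{Nm}^{-1}(N).$$
This curve has degree $4$ and arithmetic genus $3$, and $\sigma$ acts on it by $\Delta\mapsto\phi^*N-\Delta$. Up to translation it belongs to the pencil studied by Barth [Ba].

**Lemma 3.3.** *Assume $\phi^*N\ne K_D$.*

*(i) $G_N$ is integral if and only if $\mu_N$ is not a Galois cover with group $(\mathbb Z/2)^2$.*

*(ii) The singular points of $G_N$ are its points of the form $r_i+r_j$ with $i\ne j$.*

*(iii) If $G_N\subset M-W_2$ with $M\in\operatorname{Pic}^4(D)$, then $M=K_D$ or $M=\phi^*N$.*

**Proof.** A $g^1_2$ is fixed by $\sigma$, so the assumption shows that it does not lie on $G_N$. We may thus regard $G_N$ as a fibre of $D^{(2)}\to\operatorname{Pic}^2(E)$.

(i) View a general fibre of $\mu_N$ as the vertices of a square whose diagonals are fibres of $\phi$. The cover $G_N\to|N|$ corresponds to the action of the monodromy on the sides. Of the three subgroups of the dihedral group that are transitive on the vertices, only the one isomorphic to $(\mathbb Z/2)^2$ is intransitive on the sides. If $G_N$ is irreducible then it is reduced, because its class on $P$ is primitive.

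(ii) A divisor $\Delta$ is a critical point of $D^{(2)}\to\operatorname{Pic}^2(E)$ exactly when the pull-back of the $1$-form of $E$ vanishes on $\Delta$. This means $\Delta\le r_1+\dots+r_4$.

(iii) If $M\ne K_D$, then $|M|$ is a pencil. Let $p+\sigma p+q+\sigma q$ be a general fibre of $\mu_N$. The member of $|M|$ through $p$ contains $q$ and $\sigma q$. Since it contains $q$, it also contains $\sigma p$. ◇

## 4. Examples of generating pairs

**Lemma 4.1.** *Let $\iota$ be an involution of a smooth surface $V$ with finitely many fixed points, acting as $-1$ on $H^1(\mathcal O_V)$. Suppose that $V$ has a linear pencil of positive self-intersection whose general member $C'$ is smooth, connected, invariant and without fixed points. If $C=C'/\iota$ is non-hyperelliptic of genus $q(V)+1$, then $(h\colon V\to W=V/\iota,\ L=\mathcal O_W(C))$ is a good generating pair.*

**Proof.** Only condition 4 needs proof. Kawamata–Viehweg vanishing gives an equivariant exact sequence
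$$0\to H^0(K_V)\to H^0(K_V+h^*L)\to H^0(K_{C'})\to H^1(K_V)\to0.$$
The anti-invariant parts of the last two terms both have dimension $q(V)$. So an anti-invariant section of $K_V+h^*L$ vanishes on every general $C'$, and is therefore zero. Hence also $H^0(K_V)^-=0$. Finally, $H^0(K_W+L)$ surjects onto $H^0(K_C)\ne0$. ◇

**Example 4.2** (Beauville; [CPT, 3.1]). Here $V$ is the Jacobian of a curve of genus $2$, $W$ is its Kummer quartic, and $L=\mathcal O_W(1)$.

**Example 4.3** ([CPT, 3.2], where the branch curve is smooth). Let $(A,\Theta)$ be the Jacobian of a curve of genus $2$. Let $B=\{s=0\}\in|2\Theta|$ be smooth at every point of $B\cap\Theta$. Let $V$ be the minimal resolution of the double cover $w^2=s$, and let $\iota$ be the lifting of $-1$ that fixes $w/\theta$. Put $W=V/\iota$ and $L=K_W$.

Singularities of $B$ do no harm. By lemma 3.1, $B$ is reduced with at most double points. So $K_V$ is the pull-back of $\Theta$, with $K_V^2=4$ and $p_g=q=2$. The space $H^0(K_V)$ is spanned by the invariant forms $dz_1\wedge dz_2$ and $(\theta/w)\,dz_1\wedge dz_2$. They have no common zero over $A[2]$, since $B\cap\Theta\cap A[2]=\emptyset$. Therefore $d\iota$ has determinant $1$ at each fixed point, and the fixed points are isolated. A general canonical curve maps isomorphically onto a smooth member of $|2\Theta|$, whose quotient is a smooth plane quartic. So lemma 4.1 applies.

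**Example 4.4** ([CPT, 3.3]). Here $V=D^{(2)}$ with $D$ non-hyperelliptic of genus $3$, $\iota(\Delta)=K_D-\Delta$, and $L=K_W$.

**Example 4.5.** *A good pair of genus $4$ with $L^2=1$.* Let $\phi\colon D\to E$ be as in §3, and put $N=\phi(r_1)+\phi(r_2)$. Assume that $\mu_N$ is not a $(\mathbb Z/2)^2$-cover. These data depend on four parameters. The assumption holds in general, since for a Galois $\mu_N$ the involution of $E$ defined by $|N|$ would permute the branch points. Set
$$x=r_1+r_2-\kappa,\qquad G=G_N-(r_1+r_2)\subset P.$$
Then $G=-G$ and $G\pm x\subset\Theta$.

We have $2x=\phi^*N-K_D\ne0$. Otherwise $r_1+r_2\sim r_3+r_4$, so $D$ is hyperelliptic, and $\mu_N$ is given by a canonical pencil. It would then be invariant under both $\sigma$ and the hyperelliptic involution, against the assumption.

By lemma 3.3, $G$ is integral and singular at $0$. Curves of geometric genus $\le 1$ in $P$ are smooth, so the normalization $\nu\colon\tilde G\to G$ has genus $2$. As $|K_{\tilde G}|$ has no base points, $\nu$ is an immersion into $P$. Thus $0$ is a node, and it is the only singular point of $G$. The map $-1$ induces the hyperelliptic involution of $\tilde G$ and preserves each branch at $0$. Hence $\nu^{-1}(A[2])$ is the ramification locus of the hyperelliptic map $\pi\colon\tilde G\to\mathbb P^1$.

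Let $m\colon A\times\tilde G\to A$ be the map $(z,a)\mapsto z+\nu(a)$. Then $m^*\theta$ is a section of the rank $2$ bundle
$$\mathcal E=(1\times\pi)_*m^*\mathcal O_A(\Theta).$$
Let $\bar Y\subset A\times\mathbb P^1$ be its zero scheme. The fibre of $\bar Y$ over $\pi(a)$ is $R_{\nu(a)}$ if $a$ is not a Weierstrass point. Otherwise it is $R^\xi+\nu(a)$, where $\xi\in T_0P$ is the tangent direction of $\tilde G$ at $a$. The involution $\iota=(-1,\mathrm{id})$ preserves $\bar Y$, and $\bar Y$ contains the two sections $\{\pm x\}\times\mathbb P^1$.

**Proposition 4.6.** *The surface $\bar Y$ has at most singularities of type $A_n$. On its minimal resolution $Y$ the two sections become disjoint $(-1)$-curves. Contracting them gives a minimal surface $V$ with*
$$p_g(V)=7,\qquad q(V)=3,\qquad K_V^2=34.$$
*The image $C\subset W=V/\iota$ of a general fibre defines a good generating pair with $g=4$, $L^2=1$ and $h^0(L)=2$.*

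**Proof.** *Step 1: $G+z\subset\Theta$ only for $z=\pm x$.* The inclusion means that $G_N\subset(K_D+x-z)-W_2$. Now apply lemma 3.3(iii).

*Step 2: the general fibre.* Suppose that $a\in G$, that $2a\ne0$, and that $|K_D+2a|$ has a base point $p$. By Riemann–Roch $2a=p-q$ for some $q\ne p$, and $2a\in P$ forces $q=\sigma p$.

The curve $(1-\sigma)(D)$ has degree at most $\operatorname{tr}\big((1-\sigma)^2\big)=8$. The image of $G$ under multiplication by $2$ generates $P$, so it has genus $2$ and is birational to $G$. Its degree is therefore $16$. So the two curves differ, and $|K_D+2a|$ is base point free for general $a\in G$.

By step 1 the general fibre $R_a$ misses $A[2]$. By lemma 3.2(i) it is smooth of genus $7$, and its quotient is a curve of genus $4$ with a morphism of degree $3$ to $\mathbb P^1$. This quotient is not hyperelliptic.

*Step 3: the case excluded in lemma 3.2(ii) does not occur.* Suppose it occurs for the fibre at $a\in G$, and let $j$ be the hyperelliptic involution of $D$. Then $2a=p-jp\in P$. If $2a\ne0$, this gives $jp=\sigma p$. If $2a=0$, then $jp=p$. In that case $\sigma p=p$ as well, because $\xi\in T_0P$ implies $r_1+\dots+r_4\in\mathfrak d$.

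In both cases $j\sigma$ fixes $p$. But $j\sigma$ has eigenvalues $1,1,-1$ on $H^0(K_D)$, so it acts freely by Hurwitz's formula.

*Step 4: singularities and fixed points.* All fibres are reduced curves and the general one is smooth. So $\bar Y$ is a local complete intersection surface, flat over $\mathbb P^1$, with isolated singularities. Away from the fixed points of $\iota$ the fibres are nodal by lemma 3.2, so the singularities there are of type $A_n$.

Let $(z,t_0)$ be a fixed point, and let $t$ be a local coordinate at $t_0$. The fibre is planar, so the ideal of $\bar Y$ contains a function with nonzero differential along $A$. Its odd part has the same property. It defines a smooth invariant threefold with coordinates $(y_1,y_2,t)$, in which $\iota=(-y_1,-y_2,t)$ and $\{z\}\times\mathbb P^1$ is the $t$-axis.

In this threefold $\bar Y$ has an equation $\Phi$ that is even or odd. By step 1, $\bar Y$ does not contain the $t$-axis, so $\Phi$ is even. By lemma 3.2, $\Phi(y_1,y_2,0)$ has order $2$.

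The divisor $T$ cut by $\bar Y$ on $\{z\}\times\mathbb P^1$ satisfies $\pi^*T\le\nu^*\Theta_{-z}$. The right side has degree $4$, so $\Phi(0,0,t)$ has order at most $2$. There are no terms $y_it$ in $\Phi$. Hence either $\bar Y$ is smooth at the point, or the quadratic part of $\Phi$ has rank at least $2$ and the singularity is of type $A_n$.

The residue of $dy_1\wedge dy_2\wedge dt/\Phi$ is invariant and pulls back to a nowhere vanishing form on the minimal resolution. So $\iota$ has only isolated fixed points on $Y$.

*Step 5: the canonical class.* The bundle $\det\mathcal E$ restricts to $2\Theta$ on $A\times\{t\}$, and has degree $4-3=1$ on $\{z\}\times\mathbb P^1$. Let $H$ be the pull-back of $\Theta$ and let $F$ be a fibre. Adjunction gives $K_Y=2H-F$. So the strict transforms of $\{\pm x\}\times\mathbb P^1$ are $(-1)$-curves; they are disjoint and exchanged by $\iota$. On $V$ the fibres become a pencil of curves $C'$ with
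$$K_V=2H-C',\qquad C'^2=2,\qquad H\cdot C'=6.$$

Let $\alpha\colon V\to A$ be the induced map. A $(-1)$-curve of $V$ would be contracted by $\alpha$, hence would have intersection number $1$ with $C'$. By step 1 it would map to $\pm x$. Since $\alpha$ embeds the general $C'$, it would pass through a base point of the pencil.

On the other hand, differentiating $x\pm G\subset\Theta$ gives, for general $a\in G$,
$$T_xR_a=T_{x+a}\Theta\cap T_{x-a}\Theta=T_aG. \tag{1}$$
This direction varies with $a$, so $\alpha$ is an immersion at the base points. Hence $V$ is minimal.

*Step 6: the invariants.* We use the Koszul complex
$$0\to\det\mathcal E^\vee\to\mathcal E^\vee\to\mathcal O_{A\times\mathbb P^1}\to\mathcal O_{\bar Y}\to0.$$
For a line bundle $\mathcal M$ on $A$, the bundle $\det\mathcal E^\vee\otimes\mathcal M$ has degree $-1$ on $\mathbb P^1$, so it has no cohomology. By Serre duality, $H^i(\mathcal E^\vee\otimes\mathcal M)$ is dual to
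$$H^{4-i}\big(A\times\tilde G,\ m^*\mathcal O(\Theta)\otimes(\mathcal M^{-1}\boxtimes\omega_{\tilde G}^{-2})\big).$$

For $\mathcal M=\mathcal O_A$, the automorphism $(z,a)\mapsto(z+\nu(a),a)$ identifies the last bundle with $\mathcal O(\Theta)\boxtimes\omega_{\tilde G}^{-2}$. So $h^3(\mathcal E^\vee)=5$ and the other groups vanish. It follows that $H^1(\mathcal O_V)=H^1(\mathcal O_A)$ and $\chi(\mathcal O_V)=5$. Thus $q=3$ and $p_g=7$.

For $\mathcal M=\mathcal O(\Theta_b)$ with $b\notin G$, the bundle restricts to a nontrivial element of $\operatorname{Pic}^0(A)$ on every $A\times\{a\}$, so it has no cohomology. Hence $\chi(V,H)=\chi(A,\Theta)=1$. Riemann–Roch reads $1=5+\frac12(6-H^2)$. So $H^2=14$ and $K_V^2=56-24+2=34$.

Lemma 4.1 now applies. Finally $h^0(L)=2$, because $L^2=1$ and $C$ is not rational. ◇

**Corollary 4.7.** *For every $n\ge3$ there is a minimal surface $X$ whose canonical map is $2$-to-$1$ onto a canonical surface, with*
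$$p_g(X)=11n-4,\qquad q(X)=3,\qquad K_X^2=80n-48.$$

**Proof.** By [CPT, 2.7], a good pair gives such a cover, by resolving the pull-back to $V\times\mathbb P^1$ of a general member of $|L\boxtimes\mathcal O(n)|$. Its invariants are
$$p_g=np_g(W)+(n-1)g,\quad q=g-1,\quad K^2=2n(K_W^2-L^2)+16(n-1)(g-1).$$
Apply this to example 4.5. The surface $X$ is minimal because $K_X$ is the pull-back of the nef bundle $\mathcal O(2H)\boxtimes\mathcal O(n-2)$. ◇

## 5. The genus of a good pair

**Notation 5.1.** Fix a good generating pair and a general pencil in $|L|$. Pull the pencil back to $V$ and resolve its base points minimally. This gives a fibration $f\colon Y\to\mathbb P^1$ with fibres $C'_t$, to which $\alpha$ and $\iota$ lift.

Base points exist because $L^2>0$. As the general member is smooth, the last exceptional curve $Z$ over a base point is a section with $Z^2=-1$. The point $x=\alpha(Z)$ lies on every $C'_t$. In particular $2x\ne0$ and $\iota Z\ne Z$.

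**Proposition 5.2.** *$(A,\Theta)$ is the Jacobian of a smooth curve $D$ of genus $g-1$.*

**Proof.** After a finite base change, $f$ has a stable model $\mathcal X\to T$. The involution extends to $\mathcal X$ by uniqueness of the stable model. The map $\alpha$ extends because $\mathcal X$ has only rational double points. We keep the name $Z$ for the induced section.

*Step 1: some fibre $X$ of $\mathcal X$ has a component that is not $\iota$-invariant.* For general $t$, restriction identifies $\operatorname{Pic}^0(A)$ with the Prym variety in $\operatorname{Pic}^0(C'_t)$. The latter contains the restriction of $2(Z-\iota Z)$. We obtain a rational map $\mathbb P^1\dashrightarrow\operatorname{Pic}^0(A)$, which must be constant.

So, for some $\eta\in\operatorname{Pic}^0(A)$, the class $2(Z-\iota Z)-\alpha^*\eta$ is trivial on the general fibre. Hence $Z-\iota Z$ is numerically equivalent on $\mathcal X$ to a vertical $\mathbb Q$-divisor. If all components of fibres were invariant, this class would be both invariant and anti-invariant, hence zero. But $Z$ and $\iota Z$ are distinct curves contracted by the generically finite morphism $\alpha$, so $(Z-\iota Z)^2<0$.

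*Step 2: the cohomology of $X$.* Let $\Gamma$ be the dual graph of $X$, and use rational coefficients. The specialization map from $H^1(X)$ to the cohomology of a nearby fibre $C'$ is injective. The composition
$$H^1(A)\to H^1(X)^-\to H^1(C')^-$$
is an isomorphism. So $H^1(X)^-\cong H^1(A)$ is pure of weight $1$. This means that
$$H^1(\Gamma)^-=0,\qquad H^1(A)\cong H^1(X^\nu)^-. \tag{2}$$

*Step 3: some non-invariant component $X_1$ of $X$ has positive geometric genus.* Let $2k>0$ be the number of non-invariant components, and suppose that they are all rational. By stability the corresponding vertices of $\Gamma$ carry at least $6k$ half-edges. An orbit of edges contains at most four half-edges, so at least $3k/2$ orbits meet these vertices.

Each such orbit consists of two exchanged edges or of one reversed edge, and so supports a nonzero anti-invariant $1$-chain. The anti-invariant $0$-chains form a space of dimension $k$. Thus $H_1(\Gamma)^-\ne0$, against (2).

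*Step 4: conclusion.* Let $A_1\subset A$ be the image of $JX_1^\nu$. Let $A_2$ be the sum of the corresponding images for the components other than $X_1$ and $\iota X_1$. By (2), $A_1\ne0$ and $A_1\cap A_2$ is finite.

The cycles $\alpha_*X_1$ and $\alpha_*\iota X_1$ are homologous, and $\alpha_*X$ has twice the minimal class. Therefore
$$2=2e(\alpha_*X_1)+e',$$
where $e(\alpha_*X_1)$ has image $A_1$ and $e'$ has image in $A_2$. It follows that $e(\alpha_*X_1)$ is the identity on $A_1$. So it is a nonzero symmetric idempotent of $\operatorname{End}(A)$. By theorem 2.3(i) it equals $1$, and Matsusaka's criterion applies. ◇

**Theorem 5.3.** *A good generating pair has genus $3$ or $4$.*

**Proof.** Suppose that $g\ge5$. Since $\alpha(V)$ is a surface, a given curve of $A$ is the image of only finitely many $C'_t$. By proposition 5.2 and theorem 2.3(iii), there are two cases.

Suppose first that infinitely many $C_t=C'_t/\iota$ are plane quintics with $h^0(h^*\mathcal O(1))$ odd. By theorem 2.3(ii), the bundles
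$$h^*\mathcal O(1)(p-\iota p)=h^*\big(\mathcal O(1)(-h(p))\big)(2p),\qquad p\in C'_t,$$
are singular points of $\Theta$. So $C'_t$ is a translate of a curve in $\operatorname{Sing}\Theta$. By theorem 2.3(i) there are only finitely many such curves. A curve of genus $\ge2$ has finite stabilizer in $A$, hence only finitely many symmetric translates. This is a contradiction.

Therefore the general $C_t$ is trigonal. Take $\lambda$ and $\mathfrak d$ as in proposition 2.4. The curve $D$ has genus at least $4$. It is not hyperelliptic, for otherwise the Castelnuovo–Severi inequality would force $\mathfrak d$ to be composed with the $g^1_2$, and $R(\mathfrak d)$ would be reducible. By Clifford's theorem, $\mathfrak d=|2\lambda|$.

We claim that $t$ determines $2\lambda$. Two choices $\lambda_1,\lambda_2$ give an isomorphism $R(\mathfrak d_1)\to R(\mathfrak d_2)$, induced by a translation and commuting with the involutions. It respects the $g^1_3$, which is unique for $g\ge5$. The automorphism of $D$ provided by remark 2.5 then acts as $\pm1$ on $JD$. Since $D$ is not hyperelliptic, it is the identity, and $\mathfrak d_1=\mathfrak d_2$.

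The function $t\mapsto2\lambda$ has constructible graph, so it defines a rational map $\mathbb P^1\dashrightarrow\operatorname{Pic}^4(D)$. This map is constant. Again there are only finitely many possibilities for $C'_t\subset A$, a contradiction. ◇

## 6. The classification

We can now state the main result.

**Theorem 6.1.** *The minimal good generating pairs are exactly those of examples 4.2, 4.3, 4.4 and 4.5. Every good generating pair is obtained from one of them by simple blow-ups.*

Existence was shown in §4. By theorems 2.2 and 5.3, it remains to treat minimal pairs of genus $3$ and $4$, which we do in propositions 6.3 and 6.4. The surface $V$ is not ruled, so it is the unique minimal model of $Y$. It therefore suffices to identify $Y$ birationally, together with $\iota$ and $f$.

We keep notation 5.1. Contract $Z\subset Y$ to a smooth point $o$. This is a simple base point of the pencil, so there are local coordinates $(u,v)$ at $o$ in which the curves $C'_t$ are the lines $v=tu$. Since $\alpha$ embeds the general one, $d\alpha_o\ne0$. There are two possibilities:

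- If $d\alpha_o$ has rank $1$, the line $T_xC'_t$ is constant for general $t$.
- If $d\alpha_o$ has rank $2$, then $t\mapsto T_xC'_t$ extends to an isomorphism of $\mathbb P^1$ onto a line in $\mathbb P(T_xA)$.

The next lemma limits the base changes of a linear pencil that can occur.

**Lemma 6.2.** *Suppose that $\alpha(V)$ is smooth and that the general $C'_t$ belongs to a linear pencil $\Lambda$ on it, whose members have multiplicity at most $2$ at $x$. Let $m$ be the intersection multiplicity at $x$ of two general members, and assume $m\le4$. Let $d$ be the degree of $\mathbb P^1\to\Lambda$.*

*If $d>1$, then $d=2$ and the map is branched at a member $\Lambda_0$ with a singularity at $x$ that is not a node. Moreover, $\Lambda_0$ is non-reduced or $m=4$.*

**Proof.** Let $y,s$ be local equations at $x$ of two generators of $\Lambda$, with $y=0$ smooth. We use the same letters for functions and their pull-backs by $\alpha$, and write $\sim$ for equality up to a unit. Near $o$ we have
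$$y=\varphi\,\Phi(u,v),\qquad s=\varphi\,\Psi(u,v),$$
with $\varphi$ holomorphic and $\Phi,\Psi$ coprime forms of degree $d\ge2$.

Both functions have order at least $2$ at $o$, and $d\alpha_o\ne0$. So $dy$ and $ds$ are dependent at $x$, and we may choose $s$ so that $\Lambda_0=\{s=0\}$ is singular at $x$. Complete $y$ to local coordinates $(y,z)$ at $x$ such that
$$s=z^m+y\,c(y,z),\qquad c(0,0)=0.$$
Then $z$ has order $1$ at $o$, and $z^m=\varphi\,(\Psi-c\Phi)$. The second factor has leading form $\Psi$. Hence $m\ge d$, $\varphi\sim z^{m-d}$, and $\Psi$ is a constant times the $d$-th power of the linear part of $z$. After a linear change of coordinates, $\Psi=v^d$ and $v\nmid\Phi$. In particular $\mathbb P^1\to\Lambda$ is totally ramified over $\Lambda_0$.

Suppose that $m=d$, so that $\varphi$ is a unit. The Jacobian of $(y,z)$ with respect to $(u,v)$ has leading form proportional to $\partial_u\Phi$, which is not divisible by $v$. So $\alpha$ is étale at the general point of $v=0$. Since $s\sim v^d$, the curve $\Lambda_0$ has a component of multiplicity $d$ through $x$. Thus $d=2$ and $\Lambda_0$ is non-reduced.

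Suppose that $m>d$. Then the curve $z=0$ through $o$ is contracted to $x$. It meets the general line $v=tu$ only at $o$, so it is itself a line. Hence $z\sim v$ and $y\sim v^{m-d}\Phi$, and $v^d$ divides $c$.

As $m\ge3$ and $\Lambda_0$ has multiplicity $2$, the linear part $c_1y+c_2z$ of $c$ is nonzero. We have $c_2=0$, because $c$ has order at least $2$ at $o$. So the tangent cone of $\Lambda_0$ is $y^2=0$, and $x$ is not a node. If $m=d+1$, then $c\equiv c_1y\not\equiv0\pmod{v^2}$, a contradiction. Thus $m\ge d+2$, which gives $d=2$ and $m=4$. ◇

**Proposition 6.3.** *A minimal good pair of genus $3$ is as in example 4.2 or example 4.3.*

**Proof.** The general $C'_t\subset A$ is a symmetric divisor of class $2\Theta$ missing $A[2]$. Its line bundle is therefore totally symmetric, so $C'_t\in|2\Theta|$.

*Case 1: $d\alpha_o$ has rank $1$.* The system $|2\Theta|$ defines an immersion at $x$. So the $C'_t$, which share a tangent line at $x$, lie in a pencil $\Lambda$. Both $x$ and $-x$ are base points and $(2\Theta)^2=8$, so $m\le4$.

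If $d=1$, then $\alpha$ is birational and we get example 4.2. Otherwise, by lemmas 6.2 and 3.1, $\mathbb P^1\to\Lambda$ is a double cover branched at twice a symmetric theta divisor $\{\theta=0\}$ and at another member $B=\{s=0\}$. Since the general member of $\Lambda$ is smooth, $B$ is smooth along $\theta=0$. For a suitable coordinate $t$, the surface $Y$ is birational to $\{s=t^2\theta^2\}\subset A\times\mathbb P^1$, and $\iota$ fixes $t$. This is example 4.3.

*Case 2: $d\alpha_o$ has rank $2$.* Use $(u,v)$ as coordinates on $A$ at $x$. Write $C'_t=\{s_t=0\}$, where $t\mapsto s_t\in H^0(2\Theta)$ is given by binary forms of degree $k$ without common zeros. If $k=1$, then $\alpha$ is birational and we get example 4.2. We show that $k>1$ is impossible.

The differential of $s_t$ at $x$ is $dv-t\,du$ times a binary form of degree $k-1$. So, if $k>1$, after a linear change of $(u,v)$ we may assume that $s_0$ is singular at $x$. Put
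$$\rho(u,t)=(\partial_vs_t)(u,tu).$$
Since $s_t(u,tu)=0$ identically, $\rho(u,t)=0$ exactly when $\{s_t=0\}$ is singular at $(u,tu)$. Thus $\rho$ vanishes at the origin, and nearby it vanishes only on $t=0$. It follows that
$$\rho=t^j\cdot(\text{unit}),\qquad j\ge1. \tag{3}$$
So $s_0$ is singular along $v=0$. By lemma 3.1, $s_0=\theta^2$ for a symmetric theta divisor, and locally $\theta$ is $v$ times a unit.

Rescale $s_t$ so that $s_t=\theta^2+ts'+O(t^2)$, with $s'$ in a fixed complement of $\mathbb C\theta^2$. The coefficient of $t$ in $s_t(u,tu)=0$ gives $s'(u,0)=0$. So $\theta$ divides $s'$, and $h^0(\Theta)=1$ forces $s'=0$. Then $\rho=tu\cdot(\text{unit})+O(t^2)$, which contradicts (3). ◇

**Proposition 6.4.** *A minimal good pair of genus $4$ is as in example 4.4 or example 4.5.*

**Proof.** Now $D$ has genus $3$. The general $C_t$ is trigonal, so proposition 2.4 provides $\lambda$ and $\mathfrak d$ for it.

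*Case 1: $2\lambda=K_D$ for infinitely many $t$.* Then $D$ is not hyperelliptic, because $R(\mathfrak d)$ is irreducible. One value of $\lambda$ occurs infinitely often, so $\alpha(V)=W_2-\lambda\cong D^{(2)}$.

Take $\kappa=\lambda$. The curves $\alpha_*C'_t$ are linearly equivalent, so they all belong to the canonical net $\{R^\xi\}$. This net has no base points, so they lie in the pencil $\Lambda$ of members through $\pm x$. Here $m\le3$, and by lemma 3.2 all members of $\Lambda$ are reduced with at most double points. Lemma 6.2 gives $d=1$. So $\alpha$ is birational onto $D^{(2)}$, and we get example 4.4.

*Case 2: $2\lambda\ne K_D$ for general $t$.* Put $a=\lambda-\kappa$. By lemma 3.2, $C'_t=R_a$ as schemes, and $t$ determines $a$ up to sign. In the constructible set $\{(t,a):C'_t=R_a\}$ choose an irreducible curve dominating $\mathbb P^1$. Let $G$ be the closure of its image in $A$. It is a curve because $C'_t$ moves. Since $x\in R_a$, we have $x\pm G\subset\Theta$. Hence $G\subset R_x$, and formula (1) holds.

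*Step 1: the Gauss map of $G$.* If $d\alpha_o$ had rank $1$, then by (1) the curve $G$ would be a translate of an elliptic subgroup $E'$. This would give $x+E'\subset R_a$ for $a\in G$, which is impossible for an irreducible curve of genus $7$.

So $d\alpha_o$ has rank $2$. The tangent lines of $G$ then span a plane, and $G-G$ generates an abelian surface $P$. Moreover $T_aG$ determines $t$. So the general fibre of the Gauss map of $G$ is contained in a pair $\{a,-a\}$.

*Step 2: $\Theta\cdot G\ge4$.* We compute on the translate of $P$ that contains $G$. There $\Theta_x$ cuts a divisor $G+G''$, with $G''\ge0$. Since $(A,\Theta)$ is indecomposable, this polarization is not principal, so $(G+G'')^2\ge4$. This settles the case $G''=0$.

The curve $G$ has geometric genus at least $2$, so $G^2\ge2$. It meets every irreducible curve $X$ at least twice. For $X^2>0$ this follows from the Hodge index theorem. For $X$ elliptic, $G\cdot X$ is the degree of a map from $G$ onto an elliptic curve. So if $G''\ne0$, then $\Theta\cdot G=G^2+G\cdot G''\ge4$.

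*Step 3: $D$ is bielliptic.* Write $R_x=G+G'$ as cycles. Since $\Theta^2$ is twice the minimal class,
$$e(G)+e(G')=2.$$
Both terms are semipositive, and $e(G)$ has rank $2$ and trace at least $4$. So $e(G)$ has eigenvalues $2,2,0$, and $e(G')$ has eigenvalues $0,0,2$.

Thus $G$ has degree $4$, while $G'$ has degree $2$ and is a sum of translates of the elliptic curve complementary to $P$. By indecomposability that elliptic curve has degree exactly $2$. Hence $\Theta|_P$ has type $(1,2)$ [BL, §12.1]. The map $\phi\colon D\to E:=A/P$ then has degree $\frac12\Theta^2\cdot P=2$.

The curve $G+x+\kappa$ lies in $W_2$ and in a fibre of the norm map. Comparing degrees, $G+x+\kappa=G_N$ for some $N\in\operatorname{Pic}^2(E)$.

*Step 4: conclusion.* If $G_N$ were smooth, its Gauss map would have degree $4$, against step 1. So $G$ is singular, of geometric genus $2$, and its Gauss map is the hyperelliptic map of its normalization. By step 1, $G=-G$ and the hyperelliptic involution is $a\mapsto-a$.

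The involution $\Delta\mapsto\phi^*N-\Delta$ of $G_N$ acts as $-1$ on $1$-forms, so it is the hyperelliptic involution too. Comparing the two gives
$$\phi^*N=K_D+2x\ne K_D.$$
By lemma 3.3, $\mu_N$ is not a $(\mathbb Z/2)^2$-cover, and $N=\phi(r_1)+\phi(r_2)$ for two distinct ramification points. These are the data of example 4.5.

The point $x$ differs from $r_1+r_2-\kappa$ by an element of $A[2]$. After translating $\alpha$ by this element, $G$ is the curve of that example. The correspondence $t\leftrightarrow\pm a$ identifies $\mathbb P^1$ with $\tilde G/\pm1$. Then $(\alpha,f)$ maps $Y$ birationally and equivariantly onto $\bar Y$. ◇

This completes the proof of theorem 6.1. The cases left open in [CPT, §§7–8] can now be read off the table in the introduction.

**Corollary 6.5.** *No good generating pair has Kodaira dimension $1$. A good pair with $L^2=4$ is a blow-up of Beauville's example and has $h^0(L)=4$. A good pair with $h^0(L)\ge3$ is a blow-up of example 4.2 or 4.4, whether or not $L$ is ample.* ◇
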